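\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\Gam}{\mathrm{Gamma}}
\newcommand{\K}{\mathcal{K}}

\title{\bf Branching processes with immigration and time-changed Fleming-Viot processes: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foucart and H\'enard (2013) proved that the ratio process of a critical $\alpha$-stable continuous-state branching process with immigration, $1<\alpha\le 2$, is a time change of a generalized Fleming-Viot process with immigration. We find all branching processes with immigration that have this property. The two mechanisms are arbitrary, the initial mass may be random, and the time change may be any increasing homeomorphism, adapted or not. Besides the diffusive and the stable processes there is exactly one further family: certain tempered stable processes started from a Gamma distributed mass. It covers every index $\alpha\in[0,2)$ and yields Fleming-Viot processes driven by the measures $\Beta(2-\alpha,\theta)$ and $\Beta(2-\alpha,\theta+1)$, for all $\theta>\max(0,\alpha-1)$. In the stationary regime, the genealogy of these populations at a fixed time is a time change of the dual coalescent.
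\end{abstract}

\noindent{\bf Key words.} Continuous-state branching processes, Immigration, Fleming-Viot processes, Beta-coalescents, Random time change, Intertwining, Gamma distribution.

\section{Introduction}

Dividing a measure-valued branching process by its total mass $Y_t$ gives its \emph{ratio process}. For the Feller diffusion, a change of time turns the ratio process into a Fleming-Viot process, see Shiga \cite{Shiga} and Perkins \cite{Perkins}. Birkner \emph{et al.} \cite{Birk} showed that an $\alpha$-stable branching process leads in the same way to the $\Beta(2-\alpha,\alpha)$-Fleming-Viot process. Foucart and H\'enard \cite{FH} then considered continuous-state branching processes with immigration (CBIs). Their main theorem concerns the branching mechanism $\Psi(q)=dq^\alpha$ and the immigration mechanism $\Phi(q)=d'\alpha q^{\alpha-1}$, with $1<\alpha\le2$. It states that, in the time scale $\int_0^tY_s^{1-\alpha}ds$, the ratio process is one of the $M$-generalized Fleming-Viot processes with immigration ($M$-GFVIs) introduced in \cite{Foucart}. The indices $\alpha\le1$ are excluded, because $h^{-\alpha}dh$ is then not the L\'evy measure of a subordinator.

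Converse statements appear in \cite{Birk} and, for two-type processes with immigration, in Gonz\'alez Casanova, Nu\~nez and P\'erez \cite{GNP}. They single out the diffusive and the stable processes. In both papers the clock is an additive functional of $Y$, and the time-changed ratio process is required to be autonomous: its generator must not involve the total mass. Other Fleming-Viot processes have been obtained by Siri-J\'egousse and Wences \cite{SW}, from populations which are self-similar but no longer branching.

Autonomy is more than is needed, since a dependence on the total mass may average out. We drop this requirement, and we drop every restriction on the clock. Theorem \ref{main} states that the ratio process of a CBI is a time-changed $M$-GFVI in exactly the following situations:
\begin{itemize}
\item the CBI is diffusive or stable, up to a linear term of the appropriate sign in $\Psi$, and its initial mass is arbitrary;
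\item for some $\alpha\in[0,2)$, $c,\kappa>0$ and $\theta>\max(0,\alpha-1)$,
\[
\Phi(q)=c\theta\int_0^\infty(1-e^{-qh})h^{-\alpha}e^{-\kappa h}dh,\qquad \Psi(q)=\frac{\kappa+q}{\theta}\,\Phi(q),
\]
and the initial mass has the Gamma law of shape $\theta+1-\alpha$ and rate $\kappa$. In that case $M=(c\theta\,\Beta(2-\alpha,\theta),\,c\alpha\,\Beta(2-\alpha,\theta+1))$.
\end{itemize}
That the first family has the property is essentially contained in \cite{Birk,FH}. What is new is the second family, and the fact that the list is complete. In the second family the ratio process is a Markov function of the population in the sense of Rogers and Pitman \cite{RP}: it is Markovian in its own filtration only.

The mechanisms of the second family with $0<\alpha=\theta<1$ were recently encountered by Harris, Johnston and Pardo \cite{HJP}, as scaling limits of Galton-Watson processes close to explosion. These authors reverse time in the stationary CBI, and show that its genealogy is a time-changed $\Beta(2-\alpha,\alpha)$-coalescent. Theorem \ref{fixed} extends their result to the whole family.

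\medskip
\noindent\textbf{Outline.} Section 2 introduces the two classes of processes. The classification is stated in Section 3, where we also study the clock. Section 4 is devoted to genealogies. The classification is proved in Section 5.

\section{A CBI population with random initial mass and the $M$-generalized Fleming-Viot process with immigration}

\subsection{Background on branching processes with immigration}

We refer to \cite{KW,Li} for the facts collected here. Consider general mechanisms
\begin{align*}
\Psi(q)&=b_0q+\tfrac12\sigma^2q^2+\int_0^\infty(e^{-qh}-1+qh1_{\{h\le1\}})\,\hat\nu_1(dh),\\
\Phi(q)&=\beta q+\int_0^\infty(1-e^{-qh})\,\hat\nu_0(dh),
\end{align*}
where $b_0\in\mathbb R$, $\sigma,\beta\ge0$, and $\int(1\wedge h^{1+i})\hat\nu_i(dh)<\infty$ for $i=0,1$. Throughout, the index $1$ refers to reproduction and the index $0$ to immigration. We assume that $\sigma,\beta,\hat\nu_0,\hat\nu_1$ do not all vanish, since otherwise the ratio process is constant. Criticality is not assumed, and explosion is allowed.

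As in \cite{FH}, individuals carry a type in $[0,1]$, and all immigrants have type $0$. The population is a strong Markov process $(\eta_t,t\ge0)$ with values in the finite measures on $[0,1]$. For $f\ge0$ put $e_f(\eta)=e^{-\langle f,\eta\rangle}$. The semigroup is given by
\begin{equation}\label{laplace}
P_te_f=\exp\Big(-\int_0^t\Phi\big(v_s(f(0))\big)ds\Big)\,e_{v_t\circ f},\qquad \partial_tv_t(q)=-\Psi(v_t(q)),\quad v_0(q)=q,
\end{equation}
and, with $F'$ and $F''$ the Gateaux derivatives, the generator is
\begin{align*}
\mathcal LF(\eta)={}&\int\eta(da)\Big[\tfrac{\sigma^2}2F''(\eta;a,a)-b_0F'(\eta;a)\Big]+\beta F'(\eta;0)\\
&+\int\eta(da)\int\hat\nu_1(dh)\big[F(\eta+h\delta_a)-F(\eta)-h1_{\{h\le1\}}F'(\eta;a)\big]\\
&+\int\hat\nu_0(dh)\big[F(\eta+h\delta_0)-F(\eta)\big].
\end{align*}
The total mass $Y_t=|\eta_t|$ is a CBI$(\Psi,\Phi)$. Its generator $\mathcal G$ maps the function $e^{-qz}$ to $(z\Psi(q)-\Phi(q))e^{-qz}$.

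Unless stated otherwise, $\eta_0$ is $Y_0$ times the Lebesgue measure, where $Y_0$ is a random variable in $(0,\infty)$. Given $Y_0$, the masses of disjoint subsets of $(0,1]$ are independent branching processes without immigration. Let $\tau$ be the first time at which $Y$ reaches $0$ or $\infty$; neither value is reached by a jump. The ratio process is $R_t=\eta_t/Y_t$, for $t<\tau$.

\subsection{Background on $M$-generalized Fleming-Viot processes with immigration}

Let $M=(\Lambda_0,\Lambda_1)$ be a pair of finite measures on $[0,1]$, written as
\[
\Lambda_i(dr)=c_i\delta_0(dr)+r^{1+i}\nu_i(dr),\qquad \nu_i(\{0\})=0.
\]
For a probability measure $\rho$ on $[0,1]$, set $\rho^{(1)}=\rho$ and $\rho^{(0)}=\delta_0$. For $G(\rho)=\psi(\langle f,\rho\rangle)$, with $f$ bounded and $\psi$ of class $C^2$, set
\begin{align*}
\mathcal FG(\rho)={}&\tfrac{c_1}2\big(\langle f^2,\rho\rangle-\langle f,\rho\rangle^2\big)\psi''(\langle f,\rho\rangle)+c_0\big(f(0)-\langle f,\rho\rangle\big)\psi'(\langle f,\rho\rangle)\\
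&+\sum_{i=0,1}\int\nu_i(dr)\int\rho^{(i)}(da)\big[G((1-r)\rho+r\delta_a)-G(\rho)\big].
\end{align*}
The martingale problem for $\mathcal F$, with $\psi$ running over monomials, is well posed (\cite{Foucart} and \cite[Section 5]{FH}). Its solution is the $M$-GFVI, and we denote its semigroup by $(Q_t)$. By polynomial approximation, the martingale property holds for all $\psi\in C^2$.

We write $\Beta(x,y)$ for the unnormalized measure $r^{x-1}(1-r)^{y-1}dr$ on $(0,1)$, and $\Gam(p,\kappa)$ for the probability law with density proportional to $z^{p-1}e^{-\kappa z}$.

\section{Relations between CBIs and $M$-GFVIs}

\subsection{The classification}

We say that $R$ is a \emph{time-changed $M$-GFVI} if there is a random increasing homeomorphism $A:[0,\tau)\to[0,\infty)$ such that $(R_{A^{-1}(t)},t\ge0)$ has the law of an $M$-GFVI. The map $A$ may depend on the whole trajectory of the population and on additional randomness.

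Three families of mechanisms will occur. Each comes with an index $\alpha$ and a pair $M$.
\begin{itemize}
\item[(i)] \emph{Diffusive.} Here $\alpha=2$, $\Psi(q)=bq+\frac12\sigma^2q^2$, $\Phi(q)=\beta q$, and $M=(\beta\delta_0,\sigma^2\delta_0)$.
\item[(ii)] \emph{Stable.} Here $0<\alpha<2$, $\sigma=\beta=0$, $\hat\nu_1(dh)=ch^{-1-\alpha}dh$ and $\hat\nu_0(dh)=c'h^{-\alpha}dh$, with $c,c'\ge0$ and $c'=0$ if $\alpha\le1$. Thus $\Psi(q)=bq+c\Gamma(-\alpha)q^\alpha$, or $\Psi(q)=bq+cq\log q$ if $\alpha=1$. We set
\[M=\big(c'\Beta(2-\alpha,\alpha-1),\ c\,\Beta(2-\alpha,\alpha)\big).\]
\item[(iii)] \emph{Tempered.} Here $0\le\alpha<2$, $c,\kappa,\theta>0$, $\theta\ge\alpha-1$, $\beta=0$,
\[
\hat\nu_0(dh)=c\theta\, h^{-\alpha}e^{-\kappa h}dh\qquad\text{and}\qquad \theta\,\Psi(q)=(\kappa+q)\Phi(q).
\]
Since $\Phi'(q)=c\theta\Gamma(2-\alpha)(\kappa+q)^{\alpha-2}$, we get $\Psi''(q)=c\alpha\Gamma(2-\alpha)(\kappa+q)^{\alpha-2}$. So $\Psi$ is a subcritical branching mechanism, with $\sigma=0$ and $\hat\nu_1(dh)=c\alpha\, h^{-1-\alpha}e^{-\kappa h}dh$. We set
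\[M=\big(c\theta\,\Beta(2-\alpha,\theta),\ c\alpha\,\Beta(2-\alpha,\theta+1)\big).\]
\end{itemize}
In each case put
\[
g(z)=z^{1-\alpha},\qquad C(t)=\int_0^tg(Y_s)\,ds .
\]
For arbitrary mechanisms, let $S\le\tau$ be the first time at which $R_t$ or $R_{t-}$ gives no mass to one of the intervals $(0,\frac12]$ and $(\frac12,1]$, with $S=\tau$ if this never happens. Two propositions describe the clock $C$.

\begin{prop}\label{clock}
In cases (i) and (ii), $C(\tau)=\infty$ almost surely if $(\alpha-1)b\ge0$. If $(\alpha-1)b<0$, then $\P(S=\infty,\ C(\infty)<\infty)>0$.
\end{prop}

\begin{prop}\label{tempered}
In case (iii), $\tau=\infty$ almost surely, the law $\pi=\Gam(\theta,\kappa)$ is stationary for $Y$, and $C(\infty)=\infty$ almost surely whenever $Y_0$ has a density. Moreover, under the change of variables $x=z+h$, $r=h/x$,
\begin{equation}\label{betagamma}
\pi(dz)\,z^i\,\hat\nu_i(dh)=g(x)\pi(dx)\,\nu_i(dr),\qquad i=0,1.
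\end{equation}
\end{prop}

Our main result follows.

\begin{thm}\label{main}
Let $\Psi$, $\Phi$ and the law of $Y_0$ be arbitrary. The ratio process is a time-changed generalized Fleming-Viot process with immigration if and only if one of the following holds:
\begin{itemize}
\item[-] the mechanisms are as in (i) or (ii), and $(\alpha-1)b\ge0$;
\item[-] the mechanisms are as in (iii), $\theta>\alpha-1$, and $Y_0$ has law $\Gam(\theta+1-\alpha,\kappa)$.
\end{itemize}
The process $(R_{C^{-1}(t)},t\ge0)$ is then an $M$-GFVI, with $M$ as listed above. Any other admissible time change leads to a constant multiple of the same $M$.
\end{thm}

The proof occupies Section \ref{proof}.

\begin{remark}
\begin{itemize}
\item The main theorem of \cite{FH} is the ``if'' part for $1<\alpha\le2$, $b=0$ and $Y_0=1$ in cases (i) and (ii).
\item If $Y_0$ is deterministic, or if there is no immigration, only (i) and (ii) remain. In particular, the process of case (iii) is not a time-changed GFVI once we condition on $Y_0$. This is why Theorem \ref{main} is compatible with \cite{Birk,GNP}.
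\item The proof of the ``only if'' part uses nothing about $R$ except the masses it gives to $(0,\frac12]$ and $(\frac12,1]$.
\end{itemize}
\end{remark}

In cases (i) and (ii), the law of the time-changed ratio process does not depend on the \emph{initial} mass. In case (iii), its past is independent of the \emph{current} mass.

\begin{prop}\label{indep}
In the second situation of Theorem \ref{main}, for every $t\ge0$, the variable $Y_{C^{-1}(t)}$ has law $\Gam(\theta+1-\alpha,\kappa)$ and is independent of $(R_{C^{-1}(s)},\,s\le t)$.
\end{prop}

\subsection{Proofs of Propositions \ref{clock} and \ref{tempered}}

\begin{proof}[Proof of Proposition \ref{clock}]
If $\alpha=1$, then $C(t)=t$. Also $\tau=\infty$, because $\int dq/|\Psi(q)|$ diverges at $0$ and at $\infty$, which rules out explosion and extinction.

Let $\alpha\neq1$, and first take $b=0$. Up to time $\tau$, the process $Y^{\alpha-1}$ is a positive self-similar Markov process of index one, and it does not leave $(0,\infty)$ by a jump. By Lamperti's theorem \cite{Lamperti}, in the time scale $C$ it is the exponential of a L\'evy process with infinite lifetime. Hence $C(\tau)=\infty$.

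For general $b$, mark by a superscript $0$ the objects attached to $b=0$, and let $\varphi(t)=\int_0^te^{(\alpha-1)bs}ds$. By \eqref{laplace} and scaling, we may take $\eta_t=e^{-bt}\eta^0_{\varphi(t)}$. Then
\[R_t=R^0_{\varphi(t)},\qquad C(t)=C^0(\varphi(t)).\]
If $(\alpha-1)b\ge0$, then $\varphi(\infty)=\infty$ and the claim follows. Otherwise $t_0=\varphi(\infty)$ is finite. With positive probability, $\eta^0$ has not exploded by time $t_0$ and both $\eta^0((0,\frac12])$ and $\eta^0((\frac12,1])$ are still positive. On this event $S=\infty$ and $C(\infty)=C^0(t_0)<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tempered}]
There is no explosion, as $\Psi'(0)$ is finite. Since $\Phi/\Psi=\theta/(\kappa+q)$,
\[
\exp\Big(-\int_0^t\Phi(v_s(q))ds\Big)=\Big(\frac{\kappa+v_t(q)}{\kappa+q}\Big)^{\theta},
\]
and \eqref{laplace} shows that $\pi$ is stationary.

To see that $0$ is not reached, we use a test function of the kind employed in \cite{DFM}:
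\[V(z)=\int_1^\infty e^{-qz}\,\frac{(\kappa+q)^\theta}{\Psi(q)}\,dq .\]
At infinity, $\Psi(q)=O(q^\alpha)$ if $\alpha>1$, and $\Psi(q)=O(q\log q)$ if $\alpha\le1$. As $\theta>0$ and $\theta\ge\alpha-1$, it follows that $V(0+)=\infty$. On the other hand
\[
\mathcal GV(z)=-\int_1^\infty\partial_q\big[(\kappa+q)^\theta e^{-qz}\big]dq=(\kappa+1)^\theta e^{-z}.
\]
By Dynkin's formula, the probability of reaching $\varepsilon$ before time $t$, starting from $z>\varepsilon$, is at most $(V(z)+(\kappa+1)^\theta t)/V(\varepsilon)$. So $\tau=\infty$.

If $Y_0$ has law $\pi$, the ergodic theorem applied to $g\wedge1$ gives $C(\infty)=\infty$. This extends to every initial law with a density. Finally, \eqref{betagamma} follows by substituting $z=(1-r)x$, $h=rx$ and $dz\,dh=x\,dx\,dr$, since
\[
\nu_0(dr)=c\theta\, r^{-\alpha}(1-r)^{\theta-1}dr,\qquad \nu_1(dr)=c\alpha\, r^{-1-\alpha}(1-r)^{\theta}dr.\qedhere
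\]
\end{proof}

\section{Genealogy of the tempered populations}

\subsection{Background on $M$-coalescents}

The $M$-GFVI is dual to the $M$-coalescent of \cite{Foucart}, a process of partitions of $\{0,1,2,\dots\}$ in which $0$ stands for the immigrant lineage. When $c_0=c_1=0$, it is built from a Poisson measure of points $(t,r,i)$ with intensity $dt\,\nu_i(dr)$, by the following rule. At a point $(t,r,i)$, each block not containing $0$ is selected independently with probability $r$. The selected blocks merge with each other if $i=1$, and with the block of $0$ if $i=0$.

By \cite[Section 4.1]{FH}, an $M$-coalescent is a $\Lambda$-coalescent on $\{0,1,2,\dots\}$ if and only if $(1-r)\Lambda_0(dr)=\Lambda_1(dr)$, and then $\Lambda=\Lambda_0$.

\subsection{Beta-coalescents and the genealogy at a fixed time}

The last condition reads $\beta=\sigma^2$ in case (i), $c=c'$ in case (ii), and $\theta=\alpha$ in case (iii). In all three cases it amounts to $\Phi=\Psi'-\Psi'(0)$, the immigration produced by a spine. Theorem \ref{main} therefore gives the following list, whose first two entries were found in \cite{FH}.

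\begin{cor}
Up to a linear change of time, the $\Lambda$-coalescents on $\{0,1,2,\dots\}$ that are dual to the time-changed ratio process of a CBI are exactly Kingman's coalescent, the $\Beta(2-\alpha,\alpha-1)$-coalescents with $1<\alpha<2$, and the $\Beta(2-\alpha,\alpha)$-coalescents with $0<\alpha<2$.
\end{cor}

In case (iii) we can also sample at a deterministic time. Let $(Y_s,s\in\mathbb R)$ be the stationary process. Give the jump at time $s$ the label $i_s=1$ or $i_s=0$, according as it is due to reproduction or to immigration, and put $r_s=\Delta Y_s/Y_s$. The genealogy $(\Pi(t),t\ge0)$ of the population at time $0$ is defined by applying the rule above to the points $(-s,r_s,i_s)$, $s<0$. This is the genealogy of the lookdown construction \cite{DK,Birk}, and the one used in \cite{HJP}. Let $\check C(t)=\int_{-t}^0g(Y_s)ds$.

\begin{thm}\label{fixed}
In case (iii), the process $(\Pi(\check C^{-1}(t)),t\ge0)$ is an $M$-coalescent with $M=(c\theta\,\Beta(2-\alpha,\theta),\,c\alpha\,\Beta(2-\alpha,\theta+1))$. It is independent of $(Y_s,s\ge0)$.
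\end{thm}

For $0<\alpha=\theta<1$, the identification of the coalescent is due to \cite{HJP}, and we also argue by time reversal. The theorem says nothing about the stable processes at a fixed time, a question raised in \cite{FH}; see \cite{JL} for general formulas on sample genealogies.

\subsection{Proof of Theorem \ref{fixed}}

Let $H_s=H(s,(Y_{s+u})_{u\ge0})$ be a non-negative measurable function of $s$ and of the labelled path after time $s$, and let $\varphi\ge0$. We use the strong Markov property at jump times, the compensation formula, and then \eqref{betagamma}:
\begin{align*}
\E\sum_{s:\,i_s=i}H_s\,\varphi(r_s)&=\int ds\iint\pi(dz)z^i\hat\nu_i(dh)\,\varphi\Big(\frac h{z+h}\Big)\E_{z+h}[H(s,\cdot)]\\
&=\nu_i(\varphi)\,\E\int H_s\,g(Y_s)\,ds .
\end{align*}
Such processes $H$ include all those that are predictable when time runs backwards. So the points $(-s,r_s,i_s)$ have compensator $d\check C(t)\,\nu_i(dr)$ in the backward filtration, whose initial $\sigma$-field contains $(Y_s,s\ge0)$.

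The clock $\check C$ is finite by Proposition \ref{tempered}, and it is unbounded by the ergodic theorem. In the time scale $\check C$ the compensator becomes $dt\,\nu_i(dr)$. An integer-valued random measure with this deterministic compensator is Poisson and independent of the initial $\sigma$-field \cite[Theorem II.4.8]{JS}. We recover the Poisson construction of the $M$-coalescent. \qed

\section{Proof of Theorem \ref{main} and Proposition \ref{indep}}\label{proof}

Sufficiency rests on an intertwining of generators (Lemmas \ref{intertwine} and \ref{semigroup}). For necessity, Lemma \ref{identify} recovers the time change from the path. Lemma \ref{twojumps} computes the intensity of two jumps in immediate succession. The two atoms added to the population can be exchanged, and Lemma \ref{rigid} shows that this symmetry determines the L\'evy measures and the law of the mass. When jumps are isolated and there is no continuous part, the path carries no clock, and Lemma \ref{finite} gives a separate argument.

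\subsection{Sufficiency}

Consider first cases (i) and (ii). For $G(\rho)=\langle f,\rho\rangle^n$ and $F(\eta)=G(\eta/|\eta|)$ we have
\[|\eta|^{\alpha-1}\mathcal LF(\eta)=\mathcal FG(\eta/|\eta|).\]
This is the computation of \cite{Birk} and \cite[Section 5]{FH}. The linear part of $\Psi$ plays no role because $\int F'(\eta;a)\eta(da)=0$, and in case (ii) the map $h\mapsto h/(z+h)$ sends $z^{\alpha-1+i}\hat\nu_i$ to $\nu_i$. If $(\alpha-1)b\ge0$, then $C^{-1}(t)<\tau$ for all $t$ by Proposition \ref{clock}. Hence $R\circ C^{-1}$ solves the martingale problem for $\mathcal F$, and it is an $M$-GFVI.

Now consider case (iii) with $p=\theta+1-\alpha>0$. Put $\pi^*=\Gam(p,\kappa)$, so that $\pi(g)<\infty$ and $g\pi=\pi(g)\pi^*$. The test functions $\bar F$ below are generalized Stieltjes transforms, which Handa \cite{Handa} used to study stationary laws of related Fleming-Viot processes.

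\begin{lem}\label{intertwine}
Let $f\ge0$ be continuous, $F=e_f$, and $\bar F(\rho)=\int\pi^*(dz)F(z\rho)=(1+\langle f,\rho\rangle/\kappa)^{-p}$. For every probability measure $\rho$,
\[\int\pi(dz)\,\mathcal LF(z\rho)=\pi(g)\,\mathcal F\bar F(\rho).\]
\end{lem}

\begin{proof}
Add and subtract $F((z+h)\rho)$ in the jump terms of $\mathcal L$. With $x=z+h$ and $r=h/x$, this gives
\[
\mathcal LF(z\rho)=\mathcal G[F(\cdot\,\rho)](z)+\sum_{i}z^i\!\int\hat\nu_i(dh)\!\int\rho^{(i)}(da)\big[F\big(x((1-r)\rho+r\delta_a)\big)-F(x\rho)\big].
\]
The first term has zero integral under the stationary law $\pi$. By Taylor's formula, the integral over $a$ is $O((rx)^{1+i})$. We may therefore apply \eqref{betagamma} and integrate over $x$ first, which yields $\pi(g)\mathcal F\bar F(\rho)$.
\end{proof}

\begin{lem}\label{semigroup}
Let $\rho_0$ be any probability measure, and start $\eta$ from $Y_0\rho_0$, where $Y_0$ has law $\pi^*$. Then $(Y_{C^{-1}(t)},R_{C^{-1}(t)})$ has law $\pi^*\otimes Q_t(\rho_0,\cdot)$ for every $t\ge0$.
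\end{lem}

\begin{proof}
Identify $\eta=z\rho$ with $(z,\rho)$. Fix $\lambda>0$ and consider the finite measures
\[
\xi=\pi\otimes\int_0^\infty e^{-\lambda t}Q_t(\rho_0,\cdot)\,dt,\qquad \xi_0=(g\pi)\otimes\delta_{\rho_0}.
\]
Lemma \ref{intertwine} and Dynkin's formula for the $M$-GFVI give $\xi(\mathcal LF)=\lambda\xi(gF)-\xi_0(F)$ for $F=e_f$. By \eqref{laplace}, $P_sF$ is a multiple of a function of the same form, and $\partial_sP_sF=\mathcal LP_sF$. Since Laplace functionals determine finite measures, we obtain
\[\xi P_t-\xi=\int_0^t(\lambda g\xi-\xi_0)P_s\,ds.\]
In terms of the resolvent $U_q=\int_0^\infty e^{-qt}P_t\,dt$, $q>0$, this is
\begin{equation}\label{res}
\xi+\lambda(g\xi)U_q=(q\xi+\xi_0)U_q .
\end{equation}
For bounded $F\ge0$, let $u_q(\eta)=\E_\eta\int_0^\infty e^{-qt-\lambda C(t)}F(\eta_t)dt$. The identity
\[1-e^{-\lambda C(t)}=\int_0^t\lambda g(Y_s)e^{-\lambda(C(t)-C(s))}ds\]
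and the Markov property give $U_qF=u_q+\lambda U_q(gu_q)$. Apply both sides of \eqref{res} to $F-\lambda gu_q$. All terms are finite, and we find $\xi(F)=q\,\xi(u_q)+\xi_0(u_q)$.

Let $q\downarrow0$. Since $C(\infty)=\infty$ almost surely, $q\,\xi(u_q)\to0$ by dominated convergence. Hence $\xi(F)=\xi_0(u_0)$, and this extends to all $F\ge0$. Replace $F$ by $gF$, divide by $\pi(g)$ and change the time variable:
\[
\int_0^\infty e^{-\lambda t}\,\big(\pi^*\otimes Q_t(\rho_0,\cdot)\big)(F)\,dt=\int_0^\infty e^{-\lambda t}\,\E\big[F(\eta_{C^{-1}(t)})\big]\,dt .
\]
For bounded continuous $F$, both integrands are right-continuous in $t$. The lemma follows from uniqueness of Laplace transforms.
\end{proof}

We conclude as in \cite{RP}. The process $\eta\circ C^{-1}$ is Markov; write $Z=Y\circ C^{-1}$ and $\rho=R\circ C^{-1}$. For $t_1<\dots<t_n$, Lemma \ref{semigroup} shows by induction on $n$ that $(\rho_{t_1},\dots,\rho_{t_n})$ has the law prescribed by $(Q_t)$, and that $Z_{t_n}$ is independent of this vector and has law $\pi^*$. This proves sufficiency in case (iii), and Proposition \ref{indep}.

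\subsection{Necessity: the time change}

From now on the mechanisms and the law of $Y_0$ are arbitrary, and $\rho=R\circ A^{-1}$ is assumed to be a GFVI, with parameters $c_0,c_1,\nu_0,\nu_1$. Put $X_t=R_t((0,\frac12])$ and $W_t=R_t((0,1])$.

A jump of $\eta$ adds an atom $h\delta_a$. We call $y=h/Y_{t-}$ its \emph{relative size}, so that
\[Y_t=(1+y)Y_{t-},\qquad R_t=\frac{R_{t-}+y\delta_a}{1+y}.\]
Before time $S$, the path of $(X,W)$ reveals $y$ and tells which of the sets $\{0\}$, $(0,\frac12]$, $(\frac12,1]$ contains $a$. A jump never removes a type. The same is then true of $\rho$, so that $\nu_i(\{1\})=0$.

Let $n_i$ be the image of $\nu_i$ under $r\mapsto r/(1-r)$, and let $\hat\nu_i(z\,dy)$ denote the image of $\hat\nu_i$ under $h\mapsto h/z$. Before $S$ and $A(S)$ respectively, the jumps $(t,y,a)$ have the compensators
\begin{align}
&\textstyle\sum_i Y_t^i\,\hat\nu_i(Y_t\,dy)\,R_t^{(i)}(da)\,dt&&\text{for $R$, in the filtration of $\eta$,}\label{compR}\\
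&\textstyle\sum_i n_i(dy)\,\rho_t^{(i)}(da)\,dt&&\text{for $\rho$, in its own filtration.}\label{comprho}
\end{align}

\begin{lem}\label{identify}
Suppose that $(\sigma,\beta)\ne(0,0)$ or that $\hat\nu_0+\hat\nu_1$ is infinite. Then there are constants $K>0$ and $\alpha\ge0$ such that, almost surely, $A(t)=K\int_0^tY_s^{1-\alpha}ds$ for all $t<S$. If $(\sigma,\beta)\ne(0,0)$, then $\alpha=2$.
\end{lem}

\begin{proof}
\emph{Continuous part.} The reproduction jumps of $X$ are centred and its immigration jumps are summable. By It\^o's formula,
\[X^c_t=X_t-\lim_{\varepsilon\to0}\sum_{s\le t,\ y_s>\varepsilon}\Delta X_s\]
exists locally uniformly in probability. It is a continuous semimartingale, with drift $-\beta X_tY_t^{-1}dt$ and quadratic variation $\sigma^2X_t(1-X_t)Y_t^{-1}dt$. The same holds for $\rho$, with $c_0$ and $c_1$ in place of $\beta/Y_t$ and $\sigma^2/Y_t$.

The quadratic variation is the limit of the sums of squared increments between successive displacements by $\varepsilon$. Thus $X^c$ and its quadratic variation are almost sure limits, along a subsequence, of path functionals that commute with every increasing homeomorphism. Consequently $\sigma^2Y_t^{-1}dt=c_1\,dA(t)$ on $[0,S)$. If $\sigma=0$, both martingale parts vanish, and $\beta Y_t^{-1}dt=c_0\,dA(t)$. This proves the lemma when $(\sigma,\beta)\neq(0,0)$.

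\smallskip
\emph{Infinitely many jumps.} Take $i=1$ if $\hat\nu_1$ is infinite, and $i=0$ otherwise. Comparing \eqref{compR} and \eqref{comprho}, we see that $\hat\nu_i$ and $n_i$ are both infinite, and that $n_1$ is finite if $i=0$. Define
\[\bar\nu(x)=\hat\nu_i((x,\infty)),\qquad \bar n(x)=n_i((x,\infty)),\qquad f_\varepsilon(z)=\bar\nu(\varepsilon z)/\bar n(\varepsilon).\]
Count the jumps with $y>\varepsilon$, keeping only those with $a\ne0$ if $i=1$. Up to terms that stay bounded as $\varepsilon\to0$, the two compensators of this count, evaluated at the corresponding times $t$ and $A(t)$, are
\[\int_0^t(W_uY_u)^i\,\bar\nu(\varepsilon Y_u)\,du\qquad\text{and}\qquad\bar n(\varepsilon)\int_0^tW_u^i\,dA(u).\]
A counting process with a continuous compensator is a standard Poisson process evaluated at that compensator. Their ratio therefore tends to $1$ in probability as the compensator grows, uniformly over all the times at which the compensator is large. This applies in particular at random times. So every sequence $\varepsilon\to0$ has a subsequence along which, almost surely,
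\begin{equation}\label{lln}
\int_s^t(W_uY_u)^if_\varepsilon(Y_u)\,du\longrightarrow\int_s^tW_u^i\,dA(u)\in(0,\infty)\qquad\text{for all }s<t<S.
\end{equation}

Since $Y$ jumps before $S$, there are $z_1<z_2$ such that, with positive probability, $Y$ spends an interval of time below $z_1$ and another above $z_2$, both before $S$. As $f_\varepsilon$ is non-increasing, \eqref{lln} forces $\limsup f_\varepsilon(z_1)<\infty$ and $\liminf f_\varepsilon(z_2)>0$. Hence $\bar\nu(x)/\bar\nu(xz_2/z_1)$ is bounded near $0$. By iteration, for every $z>0$, $f_\varepsilon(z)$ stays in a compact subset of $(0,\infty)$ as $\varepsilon\to0$. So does $\bar n(\lambda\varepsilon)/\bar n(\varepsilon)=f_\varepsilon(\lambda)/f_{\lambda\varepsilon}(1)$, for every $\lambda>0$.

By Helly's theorem and a diagonal argument, we can choose $\varepsilon_k\to0$ with the following properties. The functions $f_{\varepsilon_k}$ converge everywhere to a non-increasing function $f:(0,\infty)\to(0,\infty)$. For every rational $\lambda>0$, the ratio $\bar n(\lambda\varepsilon_k)/\bar n(\varepsilon_k)$ converges to some $\ell(\lambda)\in(0,\infty)$, and \eqref{lln} holds along $\lambda\varepsilon_k$. Dominated convergence gives, on $[0,S)$,
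\[dA(t)=Y_t^i\,f(\lambda Y_t)\,\ell(\lambda)^{-1}dt\qquad\text{for all rational }\lambda>0.\]
So for almost every $t<S$, $Y_t$ belongs to the set $D$ of those $z$ for which $f(\lambda z)=\ell(\lambda)f(z)$ for all rational $\lambda>0$.

Let $f_+$ be the right-continuous version of $f$. If $z,z'\in D$, then $f_+(\lambda z)/f(z)=f_+(\lambda z')/f(z')$ for all real $\lambda>0$. Hence $z'/z$ belongs to the multiplicative group of those $x$ for which $f_+(x\,\cdot)/f_+(\cdot)$ is constant. This group is not discrete. Otherwise, by right-continuity, $Y$ would stay in a discrete subset of $(0,\infty)$ before $S$ and would have isolated jumps. The group is therefore dense, and on it the monotone function $f_+/f_+(1)$ is multiplicative. It follows that $f(z)=Kz^{-\gamma}$ with $\gamma\ge0$. The lemma holds with $\alpha=\gamma+1-i$.
\end{proof}

\subsection{Necessity: the mechanisms and the initial law}

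In this subsection the hypothesis of Lemma \ref{identify} is in force, and $C$ is the clock associated with the exponent $\alpha$ found there. Rescaling the time of $\rho$, we take $K=1$. Put $S'=A(S)$ and $Z_t=Y_{C^{-1}(t)}$ for $t<S'$. Before $S'$ we have $\rho=R\circ C^{-1}$. Besides \eqref{comprho}, the jumps of $\rho$ thus have a second compensator, in the time-changed filtration of $\eta$:
\begin{equation}\label{compZ}
\sum_iL^i_{Z_t}(dy)\,\rho^{(i)}_t(da)\,dt,\qquad L^i_z(dy)=z^{\gamma_i}\hat\nu_i(z\,dy),\quad\gamma_i=\alpha-1+i.
\end{equation}

For a predictable functional $H\ge0$ of the path of $\rho$, define a measure on $(0,\infty)$ by
\[\mu_H(f)=\E\int_0^{S'}H_t\,f(Z_t)\,dt.\]
Let $\K$ be the set of the finite measures of this form, and let $\overline\K$ be its closure for weak convergence. The functions $\varphi,\psi$ below are non-negative and continuous, with compact support in $(0,\infty)$. We write $L^i\varphi$ for the continuous function $z\mapsto L^i_z(\varphi)$.

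\begin{lem}\label{twojumps}
For $\mu\in\K$ and $i=0,1$,
\begin{align}
\mu(L^i\varphi)&=|\mu|\,n_i(\varphi),\label{one}\\
\int\mu(dz)\int L^i_z(dy)\,\varphi(y)\,L^i_{z(1+y)}(\psi)&=|\mu|\,n_i(\varphi)\,n_i(\psi).\label{two}
\end{align}
\end{lem}

\begin{proof}
Let $\mu=\mu_H$ and $w_t=\rho_{t-}((0,1])$, and let $\mu'=\mu_{H(1-w)}$, so that $\mu'\le\mu$. Give a jump $(t,y,a)$ occurring before $S'$ one of the two weights
\[H_t\,\varphi(y)\,1_{\{a\ne0\}}/w_t\qquad\text{or}\qquad H_t\,\varphi(y)\,1_{\{a=0\}}.\]
Computing the expected sum of the weights with \eqref{compZ} and with \eqref{comprho}, we get
\[
\mu(L^1\varphi)=|\mu|n_1(\varphi),\qquad \mu'(L^1\varphi)+\mu(L^0\varphi)=|\mu'|n_1(\varphi)+|\mu|n_0(\varphi).
\]
The first identity also applies to $\mu'$, and \eqref{one} follows by subtraction.

Define $J^i\mu(f)=\int\mu(dz)\int L^i_z(dy)\varphi(y)f(z(1+y))$. This measure has mass $|\mu|n_i(\varphi)$. Let $\omega_s$ be either weight of the jump at time $s$, and consider the predictable functional $H^\delta_t=\delta^{-1}\sum_{t-\delta\le s<t}\omega_s$. For bounded continuous $f$, dominated convergence gives
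\[
\mu_{H^\delta}(f)=\E\sum_{s<S'}\frac{\omega_s}{\delta}\int_s^{(s+\delta)\wedge S'}f(Z_t)\,dt\ \xrightarrow[\delta\to0]{}\ \E\sum_{s<S'}\omega_sf(Z_s).
\]
Evaluating the limit with \eqref{compZ}, we find that
\begin{equation}\label{closure}
J^1\mu\in\overline\K\qquad\text{and}\qquad J^1\mu'+J^0\mu\in\overline\K .
\end{equation}

It remains to extend \eqref{one} to $\overline\K$. By lower semicontinuity, \eqref{one} holds on $\overline\K$ with ``$\le$'' in place of ``$=$''. With \eqref{closure}, this gives
\[J^i\mu(L^i\psi)\le|\mu|\,(n_0+n_1)(\varphi)\,n_i(\psi)\qquad\text{for }\mu\in\K.\]
Now $L^i_{zx}(\psi)=x^{\gamma_i}L^i_z(\psi(\cdot/x))$. Given $\varphi$, we can therefore choose $\psi$ such that $L^i_{z(1+y)}(\psi)\ge L^i_z(\varphi)$ for all $z$ and all $y$ in the support of $\varphi$. Hence $\mu((L^i\varphi)^2)\le K_\varphi|\mu|$ on $\K$, for a constant $K_\varphi$. So $L^i\varphi$ is uniformly integrable along weakly convergent sequences in $\K$, and \eqref{one} holds on $\overline\K$.

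Apply \eqref{one}, with the test function $\psi$, to the measures in \eqref{closure} and to $J^1\mu'$. After a subtraction when $i=0$, we obtain \eqref{two}.
\end{proof}

\begin{lem}\label{rigid}
Suppose that $\hat\nu_i\neq0$. Then $\gamma_i<2$, and
\[\hat\nu_i(dh)=d_i\,h^{-1-\gamma_i}e^{-\kappa_ih}dh\]
for some $d_i>0$ and $\kappa_i\ge0$. If $\kappa_i>0$, there is $p>0$ such that every measure in $\K$ is a multiple of $\Gam(p,\kappa_i)$.
\end{lem}

\begin{proof}
We omit the index $i$. Let $\mu\in\K$ have mass one. The measure $N=\int\mu(dz)\,L_z\otimes L_z$ on $(0,\infty)^2$ is symmetric. By \eqref{two} and the scaling of $L_z$,
\begin{equation}\label{N}
N(F)=\iint n(du)\,n(dv)\,(1+u)^{-\gamma}F\big(u,(1+u)v\big).
\end{equation}

\emph{Step 1: the measure $n$.} By \eqref{one}, $n\ne0$. For $l\ge2$ and real $k\ge0$, the moments $m(l,k)=\int r^l(1-r)^k\nu(dr)$ are positive and finite, and
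\[m(l,k+1)=m(l,k)-m(l+1,k).\]
Let $k\ge\max(0,-\gamma)$ and $F(y_1,y_2)=y_1^ly_2^j(1+y_1+y_2)^{-l-j-k}$. Then \eqref{N} gives $N(F)=m(l,k+\gamma)\,m(j,k+l)$, and this must be symmetric in $l$ and $j$. Take $j=l+1$ and put $s_l(x)=m(l,x)/m(l+1,x)>1$. The symmetry becomes
\begin{equation}\label{shift}
s_l(k+l)=s_l(k+\gamma)+1 .
\end{equation}
The function $s=s_2$ is non-decreasing. Indeed, $1/s(x)$ is the mean of $r$ under the law proportional to $r^2(1-r)^x\nu(dr)$, and its derivative is the covariance of $r$ and $\log(1-r)$. So \eqref{shift} forces $\delta:=2-\gamma>0$. For $x\ge2$ it reads
\[s(x+\delta)=s(x)+1,\qquad s_3(x+\delta+1)=s_3(x)+1.\]

Let $D(x)=s(x+1)-s(x)$, a non-negative function of period $\delta$ on $[2,\infty)$. We have
\[1-\frac1{s_3(x)}=\frac{m(3,x+1)}{m(3,x)}=\frac{s(x)-1}{s(x+1)},\qquad\text{that is,}\qquad s_3(x)=\frac{s(x+1)}{1+D(x)}.\]
Therefore
\[s_3(x+\delta+1)=\frac{s(x+2)+1}{1+D(x+1)}=1+\frac{s(x+1)}{1+D(x+1)}.\]
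Comparing with $s_3(x)+1$ shows that $D(x+1)=D(x)$. Thus $s$ is affine along the integers $x\ge2$, and its slope is $1/\delta$ because $s(x)\sim x/\delta$. With $B=\delta(s(2)-1)>0$, we get
\[\frac{m(2,k+3)}{m(2,k+2)}=1-\frac1{s(k+2)}=\frac{B+k}{B+\delta+k},\qquad k=0,1,2,\dots\]
These ratios determine the finite measure $r^2(1-r)^2\nu(dr)$ up to a factor, and they show that it is a multiple of $\Beta(\delta,B)$. In the variable $y$, this means that for some $d>0$ and $p\in\mathbb R$,
\begin{align*}
n(dy)&=d\,y^{-1-\gamma}(1+y)^{-p}dy,\\
N(dy_1,dy_2)&=d^2(y_1y_2)^{-1-\gamma}(1+y_1+y_2)^{-p}dy_1dy_2,
\end{align*}
the second formula being a consequence of \eqref{N}.

\smallskip
\emph{Step 2: the measures $\hat\nu$ and $\mu$.} The variance of $L\varphi$ under $\mu$ equals $N(\varphi\otimes\varphi)-n(\varphi)^2$. Since $1+y_1+y_2<(1+y_1)(1+y_2)$, this quantity has the sign of $p$ when $\varphi\ne0$. So $p\ge0$. If $p=0$, then $L_z=n$ for $\mu$-almost every $z$, and $\hat\nu(dh)=d\,h^{-1-\gamma}dh$.

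Let $p>0$. Integrate $y_1^{\gamma+t}y_2^{\gamma+t'}$ against $N$, for $t,t'>0$ with $t+t'<p$. Dirichlet's integral gives
\[
u(t)\,u(t')\int z^{-t-t'}\mu(dz)=\frac{\Gamma(p-t-t')}{\Gamma(p)},\qquad u(t):=\frac1{d\,\Gamma(t)}\int h^{\gamma+t}\hat\nu(dh).
\]
So $u$ is finite, positive and continuous on $(0,p)$, and $u(t)u(t')$ depends only on $t+t'$. Hence $u(t)=K\kappa^{-t}$ on $(0,p/2)$ for some $K,\kappa>0$, and
\[\int z^{-t}\mu(dz)=K^{-2}\kappa^t\,\frac{\Gamma(p-t)}{\Gamma(p)},\qquad0<t<p.\]
Letting $t\to0$ shows that $K=1$. By uniqueness of Mellin transforms, $\hat\nu(dh)=d\,h^{-1-\gamma}e^{-\kappa h}dh$ and $\mu=\Gam(p,\kappa)$. The constants $p$ and $\kappa$ are determined by $n$ and $\hat\nu$, so they do not depend on $\mu$.
\end{proof}

We can now complete the proof of necessity under the hypothesis of Lemma \ref{identify}. Note that $\hat\nu_1\ne0$ implies $\alpha=\gamma_1<2$, while $\hat\nu_0\neq0$ implies $\alpha-1=\gamma_0<1$, because $\hat\nu_0$ integrates $1\wedge h$.

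If $(\sigma,\beta)\ne(0,0)$, then $\alpha=2$, so there are no jumps and the mechanisms are as in (i). If $\sigma=\beta=0$ and $\kappa_i=0$ for each non-zero $\hat\nu_i$, integrability at infinity requires $\gamma_i>0$ for these indices, and the mechanisms are as in (ii). In both cases $A=C$ on $[0,S)$ and $A$ maps $[0,\tau)$ onto $[0,\infty)$. Proposition \ref{clock} then gives $(\alpha-1)b\ge0$.

Suppose finally that $\sigma=\beta=0$ and that some $\kappa_i$ is positive. Call it $\kappa$. By Lemma \ref{rigid}, all measures in $\overline\K$ are multiples of $\pi^*=\Gam(p,\kappa)$. If $T<S'$ is a stopping time of $\rho$, the choice $H=\delta^{-1}1_{(T,T+\delta]}$ with $\delta\to0$ shows that $Z_T$ has law $\pi^*$. In particular $Y_0$ has law $\pi^*$.

Take for $T$ the minimum of $1$ and the first time at which $\rho$ gives mass less than $\frac14$ to $(0,\frac12]$ or to $(\frac12,1]$. Then $0<T<S'$, because a jump never removes a type. Moreover $\E\int_0^Tf(Z_t)dt=\E[T]\,\pi^*(f)$. If $\hat\nu_0\neq0$, then \eqref{one} gives
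\[\int\pi^*(dz)\,z^{\alpha-1}\hat\nu_0((z,\infty))=n_0((1,\infty))<\infty,\]
so that $\theta:=p+\alpha-1>0$. Whether or not $\hat\nu_0$ vanishes, the function $z^{\alpha-1}(z\Psi(q)-\Phi(q))e^{-qz}$ is thus $\pi^*$-integrable. Dynkin's formula for $e^{-qZ}$ between $0$ and $T$ yields
\[
0=\E[T]\int\pi^*(dz)\,z^{\alpha-1}\big(z\Psi(q)-\Phi(q)\big)e^{-qz},\qquad q>0.
\]
If $\hat\nu_0=0$, this forces $\Psi=0$, which is excluded. So $\hat\nu_0\ne0$, $\theta>0$, and
\[\theta\,\Psi(q)=(\kappa+q)\Phi(q).\]

It remains to check that $\kappa_0=\kappa$. If not, then $\hat\nu_1\ne0$ and $\kappa=\kappa_1$. Differentiating the last identity twice, we get
\[
\theta d_1(\kappa+q)^{\alpha-2}=d_0(\kappa_0+q)^{\alpha-3}\big[2(\kappa_0+q)+(\alpha-2)(\kappa+q)\big].
\]
Both sides are analytic on $(-\min(\kappa_0,\kappa),\infty)$, and exactly one of them is unbounded at the left endpoint, a contradiction. So the mechanisms are as in (iii), with $c=d_0/\theta$, and $Y_0$ has law $\Gam(\theta+1-\alpha,\kappa)$ with $\theta+1-\alpha=p>0$.

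In all three cases $\rho=R\circ C^{-1}$ before $S'$. The parameters of a GFVI are determined by its behaviour before that time. They are therefore those listed in Section 3.1, up to the factor that we removed by taking $K=1$.

\subsection{Necessity: isolated jumps}

The remaining case relies on the theorem of Lukacs \cite{Lukacs}: if two positive, non-degenerate, independent random variables have a sum independent of their ratio, then both are Gamma distributed, with the same rate.

\begin{lem}\label{finite}
Suppose that $\sigma=\beta=0$ and that $\hat\nu_0$ and $\hat\nu_1$ are finite. Then the mechanisms are as in (iii) with $\alpha=0$, and $Y_0$ has law $\Gam(\theta+1,\kappa)$.
\end{lem}

\begin{proof}
Write $\Psi(q)=bq-\int(1-e^{-qh})\hat\nu_1(dh)$, so that $dY_t=-bY_t\,dt$ between jumps. The process $R$ is piecewise constant but not constant, and $S=\tau$. Hence $c_0=c_1=0$, and $n_0+n_1$ is finite and non-zero. By \eqref{comprho}, the successive relative jump sizes $y_1,y_2,\dots$ form an infinite i.i.d.\ sequence. Put $\chi(\varepsilon)=\P(y_1\le\varepsilon)$, which tends to $0$ with $\varepsilon$. Let $h_j$ be the size of the $j$th jump of $Y$, let $Z_j$ be the mass just after it, and let $Z_0=Y_0$.

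\smallskip
\emph{Step 1: $\hat\nu_1=0$ and $b>0$.} Suppose not. Choose $z_0>0$ with $\P(Y_0\ge z_0)>0$. Choose $\delta\le z_0/2$ and $K$ such that each non-zero $\hat\nu_i$ charges $[2\delta,K]$. We claim that there is $e>0$ such that, from any mass $z\ge z_0$, the following has probability at least $e$: the next jump occurs before the mass falls below $z-\delta$, and its size lies in $[2\delta,K]$.

If $b\le0$, this holds because the mass does not fall and the law of the next jump is a mixture of the normalized non-zero measures $\hat\nu_i$. If $b>0$ and $\hat\nu_1\ne0$, measure time by the loss of mass. Jumps with size in $[2\delta,K]$ then occur at rate at least $\hat\nu_1([2\delta,K])/b$, while the total rate is at most $(|\hat\nu_1|+2|\hat\nu_0|/z_0)/b$. This proves the claim.

If $Y_0\ge z_0$ and this event occurs $k$ times in a row, then for $j\le k$ the mass before the $j$th jump is at least $j\delta$, and $y_j\le K/(j\delta)$. So
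\[\P(Y_0\ge z_0)\,e^k\le\prod_{j=1}^k\chi\big(K/(j\delta)\big)\qquad\text{for all }k.\]
This is impossible, since the factors on the right tend to $0$.

\smallskip
\emph{Step 2: moments.} We now have
\[Z_j=U_jZ_{j-1}+h_j,\qquad y_j=\frac{h_j}{U_jZ_{j-1}}.\]
Here $Z_0$, the $U_j$ and the $h_j$ are independent, $h_j$ has law $\hat\nu_0/|\hat\nu_0|$, and $\P(U_j\le u)=u^\theta$ on $[0,1]$ with $\theta=|\hat\nu_0|/b$. Choose $K$ such that $e=\P(U_1\ge\frac12,\,h_1\le K)>0$. Given $Z_l\ge2^kK/\varepsilon$, the $k$ next relative sizes are all at most $\varepsilon$ with probability at least $e^k$. Thus
\[\P(Z_l\ge2^kK/\varepsilon)\le(\chi(\varepsilon)/e)^k.\]
Taking $\varepsilon$ with $\chi(\varepsilon)\le e/4$, we see that $\E Z_l<\infty$ for all $l$.

\smallskip
\emph{Step 3: independence.} Let $\varphi$ be bounded and let $\zeta$ be purely imaginary. Since the $y_j$ are i.i.d., $\E[\varphi(y_1)y_2^{-\zeta}]=\E[\varphi(y_1)]\,\E[y_1^{-\zeta}]$. Both sides contain the factor $\E[(U_1/h_1)^{\zeta}]$, which does not vanish for $\zeta$ near $0$. For such $\zeta$,
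\[\E[\varphi(y_1)Z_1^\zeta]=\E[\varphi(y_1)]\,\E[Z_0^\zeta].\]
By Step 2, both sides are holomorphic in the strip $0<\mathrm{Re}\,\zeta<1$ and continuous up to its boundary. As they agree on a boundary segment, they agree on the whole closed strip. So $Z_1$ is independent of $y_1$ and has the law of $Z_0$.

In other words, the independent variables $U_1Z_0$ and $h_1$ have a sum independent of their ratio. The first is non-degenerate. So is the second, for otherwise the sum would be a one-to-one function of the ratio. By Lukacs' theorem their laws are $\Gam(p_1,\kappa)$ and $\Gam(p_2,\kappa)$, and $Z_0$ has law $\Gam(p_1+p_2,\kappa)$. Computing $\E[(U_1Z_0)^t]$ in two ways gives
\[\frac{\theta}{\theta+t}\,\frac{\Gamma(p_1+p_2+t)}{\Gamma(p_1+p_2)}=\frac{\Gamma(p_1+t)}{\Gamma(p_1)},\qquad t>0.\]
Letting $t\to\infty$ yields $p_2=1$, and then $p_1=\theta$. So $\hat\nu_0(dh)=b\kappa\theta e^{-\kappa h}dh$ and $\Psi(q)=bq$. This is case (iii) with $\alpha=0$ and $c=b\kappa$.
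\end{proof}

In the situation of Lemma \ref{finite} we have $n_1=0$, and the law of $y_1$ determines $n_0$ up to a factor. So $M$ is again unique up to a factor, and the proof of Theorem \ref{main} is complete. \qed

\end{document}
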